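# Dynamical typicality with the square root of the number of thermal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical quantum typicality (DQT) obtains equilibrium correlation functions from one random pure state. For $L$ sites of dimension $q$, this state has $d=q^L$ components, and finite-size effects are excluded up to time $t$ if $L\approx vt$, where $v$ is the velocity at which operators spread. In this paper, we prove that a much smaller state is sufficient. Let $s$ be the thermal entropy per site and $\Omega=e^{svt}$. For every translation-invariant chain or ladder with finite-range couplings, and at every nonzero temperature, a statistical error $\epsilon\ge\Omega^{-1/2}$ is reached with essentially $\sqrt\Omega/\epsilon$ components and as many operations. The remaining deviation from the thermodynamic limit is exponentially small in $t$. The growth rate of the cost thus drops from $v\ln q$ to $sv/2$, where $v$ can be taken as the thermal butterfly velocity. For brickwork circuits at infinite temperature, the method is unbiased, and $2D\sqrt d$ components give an error below $1/D$.

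## I. INTRODUCTION

How spin, charge, and energy move through an isolated quantum system is a basic question of many-body physics. Close to equilibrium, the answer is contained in correlation functions of local operators,

$$C(t)=\langle A(t)B\rangle_{\rm eq}. \tag{1}$$

Transport coefficients can be extracted from them only if large systems and long times are accessible [1].

A standard tool for this task is dynamical quantum typicality (DQT) [2,3], as reviewed by Heitmann, Richter, Schubert, and Steinigeweg [4]. The Gibbs ensemble is replaced by $e^{-\beta H/2}|\psi\rangle$ with a random vector $|\psi\rangle$. The central statement is that the statistical error is at most of order $d_{\rm eff}^{-1/2}$, where $d_{\rm eff}=\mathrm{Tr}\,e^{-\beta(H-E_0)}$ and $E_0$ is the ground-state energy. The price is a vector with $d=q^L$ components, whatever the temperature and the desired accuracy. Since $A(t/2)$ and $B(-t/2)$ each spread over $vt$ sites, the usual guarantee against finite-size effects requires $L\gtrsim vt$, and the cost grows as $q^{vt}$.

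Several other approaches exploit the same light cone. Purification schemes divide the evolution between $A$ and $B$ [5], and tensor networks can be restricted to the causal diamond between the two operators [6]. Rigorous matrix-product constructions have a cost exponential in $t$, up to logarithmic corrections [7–9]. Their dependence on the accuracy has recently been optimized [9], but their growth rate does not decrease with the thermal entropy. Hastings [10] halved the number of stored sites for quenches from product or matrix product states by measuring the sites that leave the light cone. Qubit reuse [11] and space-evolving block decimation [12] apply this idea sequentially. These sampling methods need of order $\epsilon^{-2}$ runs for an error $\epsilon$.

Here we construct a typical state that lives on half of the causal diamond and contains only thermally relevant levels. With $L=vt$ and $\Omega=e^{sL}$, one has $d_{\rm eff}\le\Omega\le d$ to exponential accuracy. The work for a statistical error $\epsilon$ then compares as follows.

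| Method | Range | Work |
|---|---|---|
| DQT [4] | any $\beta$, $\epsilon\ge d_{\rm eff}^{-1/2}$ | $d$ |
| Qubit reuse with independent samples | circuits, $\beta=0$ | $\sqrt d/\epsilon^2$ |
| This paper | any $\beta$, $\epsilon\ge\Omega^{-1/2}$ | $\sqrt\Omega/\epsilon$ |

Besides qubit reuse, we employ the block decomposition of Haah *et al.* [13] and Schumacher's typical subspaces [14]. Our second-moment calculation is of the kind used for random matrix product states [15] and tensor-train sketches [16]. The product of entropy density and butterfly velocity is also familiar from arguments on entanglement growth [17]. To our knowledge, the new results are the rate $sv/2$ for the cost of Eq. (1) and the error $1/D$ for a state recycled through a bath of dimension $D$.

In Sec. II, we introduce the recycled state and bound its statistical error. In Sec. III, we apply it first to circuits and then to Hamiltonian dynamics, where Theorem 3 is the main result. Section IV contains a summary and an outlook.

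## II. HOW LARGE MUST A TYPICAL STATE BE?

The idea is to store only a window of the system and to slide it from left to right. Consider $N$ cells of dimension $Q\ge2$ and a window length $w\le N$, and put $M=N-w$ and $m=M+1$. We call an operator *$w$-sequential* if

$$\Psi=F_M\cdots F_1F_0, \tag{2}$$

where $F_k$ acts on the cells $k+1,\dots,k+w$. The factors need not be unitary. Given a second such operator $\Phi=F'_M\cdots F'_0$, we wish to estimate $\mathrm{Tr}[\Psi^\dagger\Phi]$. Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm.

Take a register of $w$ cells and a bath of dimension $D$. Let $|\chi\rangle$ be a vector in their joint space with independent standard complex Gaussian components. Cell $k$ is no longer needed once $F_{k-1}$ has acted. At this point we apply an independent Haar-random unitary $W_k$ to this cell and the bath, and rename the cell $k+w$. This yields two states with $Q^wD$ components,

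$$|\psi\rangle=F_MW_M\cdots F_1W_1F_0|\chi\rangle,\qquad |\varphi\rangle=F'_MW_M\cdots F'_1W_1F'_0|\chi\rangle . \tag{3}$$

Only moments with at most two factors $W_k$ and two factors $W_k^*$ will occur. If $Q$ and $D$ are powers of two, $W_k$ can therefore be a random Clifford unitary. It can be sampled efficiently and consists of $O(\log^2 QD)$ elementary gates [18].

**Theorem 1.** *Let $\Psi\ne0$ and $D\ge2m$. Then $Y=Q^MD^{-1}\langle\psi|\varphi\rangle$ has the mean $\mathrm{Tr}[\Psi^\dagger\Phi]$, and*

$$\mathrm{Var}\,Y\le2\|\Psi\|_2^2\|\Phi\|_2^2\,\frac mD\Big(\frac mD+p\Big),\qquad p=\frac{Q^M\prod_k\|F_k\|^2}{\|\Psi\|_2^2}. \tag{4}$$

For unitary $F_k$, one has $p=Q^{-w}$. In general, the standard deviation decreases as $1/D$ as long as $D\lesssim m/p$. Spending the same number of components on $D$ independent samples would only give a factor $1/\sqrt D$.

*Proof.* Write $W_k=\sum_{i,o}|i\rangle\langle o|\otimes W_k^{io}$ and $|\chi\rangle=\sum|i_1\dots i_w\rangle\otimes|\chi^{i_1\dots i_w}\rangle$, where the second factors refer to the bath. In Eq. (2), cell $k$ is untouched after $F_{k-1}$, and cell $k+w$ is untouched before $F_k$. Hence

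$$|\psi\rangle=\sum_{\mathbf o,\mathbf i}\langle\mathbf o|\Psi|\mathbf i\rangle\;|o_{M+1}\dots o_N\rangle\otimes W_M^{i_No_M}\cdots W_1^{i_{w+1}o_1}|\chi^{i_1\dots i_w}\rangle , \tag{5}$$

and likewise for $|\varphi\rangle$. The mean follows from $\mathbb E[(W_k^{i'o'})^\dagger W_k^{io}]=\delta_{ii'}\delta_{oo'}/Q$ and $\mathbb E\langle\chi^{\mathbf i'}|\chi^{\mathbf i}\rangle=D\delta_{\mathbf{ii}'}$.

In $\mathbb E[YY^*]$, indices are paired either within each of the two factors ("direct") or between them ("crossed"). Wick's theorem for $|\chi\rangle$ gives a sum over one pairing $\sigma_0$, which applies to $i_1,\dots,i_w$. The average over $W_k$ gives a pairing $\sigma_{2k-1}$ of its column indices, which applies to $o_k$, and a pairing $\sigma_{2k}$ of its row indices, which applies to $i_{w+k}$. The weight is $[(QD)^2-1]^{-1}$ if these two agree, with an additional factor $-1/(QD)$ if they differ [19]. The final scalar product imposes a direct pairing $\sigma_{2M+1}$ on the bath and on $o_{M+1},\dots,o_N$.

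For $0\le k\le M$, the sum over the bath indices between $\sigma_{2k}$ and $\sigma_{2k+1}$ gives $D^2$ if the pairings agree and $D$ otherwise. Let $n_1$ be the number of disagreements on these $m$ bath links, and $n_2$ the number within the $M$ unitaries. Then

$$\mathbb E|Y|^2=\nu\sum_\sigma D^{-n_1}(-QD)^{-n_2}\,T_\sigma,\qquad \nu=[1-(QD)^{-2}]^{-M}. \tag{6}$$

Here $T_\sigma=\|\Psi_\sigma^\dagger\Phi_\sigma\|_2^2$, where $\Psi_\sigma$ is the array $\langle\mathbf o|\Psi|\mathbf i\rangle$ written as a matrix whose columns are labeled by the crossed indices. In particular,

$$0\le T_\sigma\le\|\Psi_\sigma\|^2\|\Phi\|_2^2\le\|\Psi\|_2^2\|\Phi\|_2^2 . \tag{7}$$

A configuration is determined by the positions of its disagreements. Without any disagreement, $T_\sigma=|\mathbb EY|^2$. A single disagreement within a unitary gives a nonpositive term, which we drop.

For a single disagreement on bath link $k$, the crossed indices are $i_1,\dots,i_{k+w}$ and $o_1,\dots,o_k$. Regard $G_1=F_k\cdots F_0$ as an operator on the cells $1,\dots,k+w$, and $G_2=F_M\cdots F_{k+1}$ as an operator on $k+1,\dots,N$. Inserting a basis of the window between $G_2$ and $G_1$ writes $\Psi_\sigma$ as a product of two matrices. Their norms give

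$$\|\Psi_\sigma\|^2\le\|\mathrm{Tr}_{1,\dots,k}\,G_1G_1^\dagger\|\;\|\mathrm{Tr}_{k+w+1,\dots,N}\,G_2^\dagger G_2\|\le Q^M\|G_1\|^2\|G_2\|^2\le p\|\Psi\|_2^2 .$$

Finally, the configurations with two or more disagreements have total absolute weight at most $e^x-1-x$, where $x=m/D+M/(QD)\le3m/(2D)\le3/4$. This weight is at most $2x^2/3\le3m^2/(2D^2)$. Altogether,

$$\frac{\mathrm{Var}\,Y}{\|\Psi\|_2^2\|\Phi\|_2^2}\le\nu-1+\nu\Big(\frac{mp}D+\frac{3m^2}{2D^2}\Big).$$

Since $M\le m^2/4$, we have $\nu\le1+m^2/(15D^2)\le16/15$, and Eq. (4) follows. ∎

## III. THE RECYCLED STATE AS A NUMERICAL TOOL

We begin in Sec. III A with circuits, where the geometry is exact. Section III B states the result for Hamiltonians, and Secs. III C–III F contain its proof.

### A. Brickwork circuits at infinite temperature

Consider a brickwork circuit of arbitrary two-qubit gates on an infinite chain. Let it have $L-1$ layers, with $L$ even, and let the first layer contain a gate on the sites $\{0,1\}$. Let $A$ and $B$ act on these sites, with $\|A\|,\|B\|\le1$.

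At $\beta=0$, all gates outside the future of $B$ or outside the past of $A$ cancel in Eq. (1). The remaining gates can be labeled $(i,j)$ with $0\le i,j<L/2$, where $(i,j)$ belongs to layer $i+j$ and acts on the sites $i-j$ and $i-j+1$. They cover $L$ sites, so ordinary DQT uses $d=2^L$ components.

Gate $(i,j)$ only has to wait for $(i-1,j)$ and $(i,j-1)$. We may thus collect all gates with the same $i$ in one unitary $F_i$, which acts on the sites $i-L/2+1,\dots,i+1$. The circuit $\Psi$ is therefore $w$-sequential with $Q=2$ and $w=L/2+1$. The same holds for $\Phi=A\Psi B$, since $B$ lies in the first window and $A$ in the last. In this unitary case, the factor $m$ in Eq. (4) can be removed.

**Theorem 2.** *Let $D\le\sqrt d$ be a power of two. The states (3) have $2D\sqrt d$ components, $\hat C=\langle\psi|\varphi\rangle/\langle\psi|\psi\rangle$ has the mean $C$, and*

$$\mathbb E|\hat C-C|^2\le\frac1{4D^2-1}+\frac1{2D\sqrt d+1}<\frac1{D^2}. \tag{8}$$

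*Proof.* Let $\mathrm{tr}$ be the normalized trace and $V=F_MW_M\cdots W_1F_0$. For fixed $V$, ordinary typicality shows that $\hat C$ has the mean $X=\mathrm{tr}[V^\dagger AVB]$ and a variance of at most $1/(2D\sqrt d+1)$. The calculation of the mean in Theorem 1, which holds for every $D$, gives $\mathbb EX=C$.

Let $X_k$ be the average of $X$ over $W_1,\dots,W_k$. The differences $X_{k-1}-X_k$ are mutually uncorrelated and add up to $X-C$. The map $\mathcal P_k=\mathbb E[W_k\,\cdot\,W_k^\dagger]$ is an orthogonal projection on operators. Define

$$B_1=F_0BF_0^\dagger,\qquad B_{k+1}=F_k(\mathcal P_kB_k)F_k^\dagger,\qquad R_k=B_k-\mathcal P_kB_k .$$

Then $\sum_k\mathrm{tr}[R_k^\dagger R_k]\le\mathrm{tr}[B^\dagger B]\le1$. Moreover, $X_{k-1}-X_k=\mathrm{tr}[A_kW_kR_kW_k^\dagger]$, where $A_k$ is a unitary conjugate of $A$ that does not depend on $W_k$.

Expand $A_k=\sum_{P'}A_{P'}\otimes P'$ and $R_k=\sum_{P\ne1}R_P\otimes P$ in the Pauli strings of the space on which $W_k$ acts. The term $P'=1$ does not contribute. For $P,P'\ne1$, the numbers $\mathrm{tr}[P'W_kPW_k^\dagger]$ are the matrix elements of an irreducible representation of dimension $4D^2-1$. Schur orthogonality and the Cauchy–Schwarz inequality give

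$$\mathbb E_{W_k}|X_{k-1}-X_k|^2=\frac{\sum_{P,P'\ne1}|\mathrm{tr}[A_{P'}R_P]|^2}{4D^2-1}\le\frac{\mathrm{tr}[R_k^\dagger R_k]}{4D^2-1}.$$

Summing over $k$ proves Eq. (8). ∎

As an example, vectors with $2^{40}$ components allow for $L=40$ in ordinary DQT. With $D=2^{10}$, vectors of the same size allow for $L=58$, with a root-mean-square error below $10^{-3}$ in a single run.

### B. Equilibrium correlation functions at any temperature

Let $H=\sum_xh_x$ be a translation-invariant nearest-neighbor Hamiltonian on an infinite chain with site dimension $q$. Ladders and finite-range couplings take this form after grouping sites. We fix $0\le\beta<\infty$ and denote the Gibbs state of the infinite chain by $\langle\cdot\rangle_{\rm eq}$. If $Z_r$ is the partition function of an open chain of $r$ sites, the entropy density is

$$s=\phi(\beta)-\beta\phi'(\beta),\qquad\phi(\beta)=\lim_{r\to\infty}r^{-1}\ln Z_r .$$

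The relevant velocity is defined by the thermal out-of-time-ordered correlator. With $\|X\|_{\rm eq}^2=\langle X^\dagger X\rangle_{\rm eq}$, let $v>0$ be any number such that, for some $c,\mu>0$,

$$\|[O(u),O']\|_{\rm eq}\le c\,\|O\|\|O'\|\,e^{-\mu(\ell-v|u|)} \tag{9}$$

for all real times $u$ and all two-site operators $O,O'$ at distance $\ell$. Here and below, a two-site operator acts on adjacent sites. By the Lieb–Robinson bound [20], such a $v$ always exists. We call the infimum of these numbers the butterfly velocity $v_B$ (cf. Ref. [21]).

**Theorem 3.** *For every $\eta>0$ there are $\gamma,t_0>0$ with the following property. Let $t\ge t_0$, $\Omega=e^{svt}$, and $\Omega^{-1/2}\le\epsilon\le1$. Let $A,B$ be two-site operators of norm at most one and at distance at most $2vt$. Then states of the form (3) can be generated with memory and number of operations at most*

$$e^{\eta t}\,\sqrt\Omega/\epsilon , \tag{10}$$

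*such that, with probability at least $1-e^{-\gamma t}$,*

$$\Big|\frac{\langle\psi|\varphi\rangle}{\langle\psi|\psi\rangle}-\bar C\Big|\le\epsilon .$$

*The number $\bar C$ is not random and satisfies $|\bar C-C(t)|\le e^{-\gamma t}$.*

We count arithmetic operations and random numbers, and assign the usual cubic cost to the diagonalization of a matrix. Since $\eta>0$ and $v>v_B$ are arbitrary, the cost of any fixed accuracy grows with $t$ at a rate arbitrarily close to $sv_B/2$.

In the proof, we fix an integer $K\ge1$, to be chosen at the end. The symbols $c$ and $\gamma$ denote positive constants that may change from line to line. They may depend on $H$, $\beta$, $v$, and $K$, but not on $t$, $\epsilon$, $A$, or $B$.

### C. Thermal locality

For a finite interval $I$, let $H_I$ be the sum of the bonds inside $I$, let $\rho_I$ be its Gibbs state, and put $O_I(z)=e^{izH_I}Oe^{-izH_I}$. We use three known properties of chains.

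* **(P1)** A two-site operator $O$ in $I$ satisfies $\|O_I(z)\|\le c\|O\|$ for $|\mathrm{Im}\,z|\le\beta$. If both $I$ and $I'$ contain all sites within distance $\ell$ of $O$, then $\|O_I(iy)-O_{I'}(iy)\|\le c\|O\|e^{-\ell}$ for real $|y|\le\beta$ [22,23].
* **(P2)** If $X$ is supported in an interval of any length, and $I$ contains all sites within distance $\ell$ of that interval, then $|\mathrm{Tr}[\rho_IX]-\langle X\rangle_{\rm eq}|\le c\|X\|e^{-\gamma\ell}$. This is Proposition 7.1 of Ref. [23], with the exponential clustering established there, applied at both ends.
* **(P3)** The function $\phi(\beta)$ is analytic [22].

Note that $s>0$ for finite $\beta$, since $s$ is analytic, nonnegative, nonincreasing in $\beta$, and equal to $\ln q$ at $\beta=0$.

We first consider the removal of a bond $h$ from $I$. Define

$$f_I(z)=e^{-zH_I}e^{z(H_I-h)},\qquad\partial_zf_I(z)=-h_I(iz)f_I(z). \tag{11}$$

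By (P1), $f_I(y)$ and its inverse are bounded by a constant for real $|y|\le\beta$. The partition function also changes by a bounded factor only. Hence, if two Gibbs states $\rho',\rho''$ on the same sites differ by the presence of a bounded number of bonds, then

$$\|\rho'^{\,\alpha}\rho''^{-\alpha}\|\le c\quad(|\alpha|\le1),\qquad c^{-1}\rho''\le\rho'\le c\rho''. \tag{12}$$

Next, let $I$ contain all sites within distance $\ell$ of a two-site operator $O$. We claim that

$$\|O(u)-O_I(u)\|_{\rm eq}\le c\,|u|\,\|O\|\,e^{-\mu(\ell-v|u|)}. \tag{13}$$

To see this, take a long interval $S\supset I$. Let $h_\partial$ be the sum of the two bonds that connect $I$ to the rest, and put $H'=H_S-h_\partial$. Duhamel's formula reads

$$O_S(u)-O_I(u)=i\int_0^u e^{i(u-u')H'}\,[h_\partial,O_S(u')]\,e^{-i(u-u')H'}\,du'.$$

If $\rho'$ is the Gibbs state of $H'$, the norm $\|X\rho'^{1/2}\|_2$ is invariant under the evolution with $H'$. By Eq. (12), it is equivalent to $\|X\rho_S^{1/2}\|_2$, uniformly in $S$. Letting $S$ grow to the infinite chain and using Eq. (9) gives Eq. (13).

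### D. Propagation in energy shells

Put $\theta=1/K$, $\tau=t/(2K)$, and $r=\lceil(1+\theta)v\tau\rceil$, and divide the chain into cells of $r$ sites. From now on, intervals consist of whole cells.

Choose cells $\{a-1,a\}$ that contain all sites within distance $r/2-1$ of $A$, and similarly $\{b-1,b\}$ for $B$. After a reflection of the chain, we may assume $a\ge b$. For $1\le n\le K+1$, define

$$I_n=[a-K-2+n,\;a+K+1-n],\qquad I_{-n}=[b-K-2+n,\;b+K+1-n].$$

These intervals form the upper and the lower half of the causal diamond. We work on $\Lambda=I_0=[b-K-2,\,a+K+1]$ and choose the origin such that $\Lambda=[1,N]$. Then $2K+4\le N\le6K+6$, so the number of cells is bounded independently of $t$.

Let $\varrho_j$ be the Gibbs state of the isolated cell $j$, and put $\omega=\bigotimes_j\varrho_j$. We call an operator $G$ *tame* if $\|\omega^\alpha G\omega^{-\alpha}\|\le c$ for $\alpha=0,\pm\frac12$. We call an operator $\Delta$ *negligible* if

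$$\|\Delta\,\omega^{1/2}\|_2+\|\omega^{1/2}\Delta\|_2\le ce^{-\gamma t},$$

and we write $G\simeq G'$ if $G-G'$ is negligible. By Eq. (12), this notion is unchanged if $\omega$ is replaced by $\rho_\Lambda$ or by the state of the infinite chain.

If $G,G'$ are tame and $\Delta$ is negligible, then $G\Delta G'$ is negligible. Indeed, $G\Delta G'\omega^{1/2}=G(\Delta\omega^{1/2})(\omega^{-1/2}G'\omega^{1/2})$, and the other order is analogous. Consequently, in a product of a bounded number of tame factors, each factor may be replaced by an equivalent tame one.

For real $u$, the evolution $e^{-iuH_I}$ is tame, *uniformly in $u$*. This follows from Eq. (12), because it commutes with the Gibbs state obtained from $\omega$ by restoring the bonds inside $I$. Thus $f_I(iu)$ is tame for every bond $h$ between two cells. The operator $f_I(\beta/2)$ is tame as well. Up to a bounded factor, it has the form $\rho'^{1/2}\rho''^{-1/2}$, and

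$$\omega^\alpha\rho'^{1/2}\rho''^{-1/2}\omega^{-\alpha}=(\omega^\alpha\rho'^{-\alpha})(\rho'^{\,\alpha+1/2}\rho''^{-\alpha-1/2})(\rho''^{\,\alpha}\omega^{-\alpha}).$$

We now make three approximations.

#### 1. Restriction to the diamond

Let $O$ be a two-site operator with $\|O\|\le c$, let $|u|\le t$, and suppose that $I\subseteq\Lambda$ satisfies $\ell-v|u|\ge\gamma t$ in Eq. (13). Applying that equation to $O$ and $O^\dagger$, for both $I$ and $\Lambda$, gives the first of the relations

$$O_I(u)\simeq O_\Lambda(u),\qquad O_I(u-i\beta/2)\simeq O_\Lambda(u-i\beta/2). \tag{14}$$

For the second relation, let $\beta>0$ and consider the entire function $[O_I(z)-O_\Lambda(z)]\omega^{1/2}$ on the lower half disk of radius $\beta$ around $u$. Its Hilbert–Schmidt norm is bounded by (P1), and it is exponentially small on the diameter. The logarithm of this norm is subharmonic, and the diameter has a fixed positive harmonic measure as seen from $u-i\beta/2$. The norm is therefore exponentially small at this point too. The same argument applies with $\omega^{1/2}$ on the left.

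For $1\le|n|\le K$, put $T_n=e^{-i\tau H_{I_n}}$, and define

$$U_+=T_K\cdots T_1,\qquad U_-=T_{-1}\cdots T_{-K},\qquad\tilde B=B_{I_{-K-1}}(-i\beta/2).$$

By (P1), $\|\tilde B\|\le c$. For $I=I_n$ and times up to $(K+1-n)\tau$, the margin $\ell-v|u|$ for $A$ is at least $r/2-1$. With $u=(K-n)\tau$, Eq. (14) thus gives

$$T_n^\dagger A_\Lambda(u)T_n\simeq T_n^\dagger A_{I_n}(u)T_n=A_{I_n}(u+\tau)\simeq A_\Lambda(u+\tau).$$

Iterating from $n=K$ to $n=1$, and treating $\tilde B$ in the same way, we obtain

$$U_+^\dagger AU_+\simeq A_\Lambda(t/2),\qquad U_-\tilde BU_-^\dagger\simeq B_\Lambda(-t/2-i\beta/2).$$

Now set $\Psi_0=U_+\rho_\Lambda^{1/2}U_-$, so that $\|\Psi_0\|_2=1$. By the Cauchy–Schwarz inequality, up to an error $ce^{-\gamma t}$,

$$\mathrm{Tr}[\Psi_0^\dagger A\Psi_0\tilde B]\approx\mathrm{Tr}\big[\rho_\Lambda^{1/2}A_\Lambda(\tfrac t2)\,\rho_\Lambda^{1/2}B_\Lambda(-\tfrac t2-\tfrac{i\beta}2)\big]=\mathrm{Tr}\big[\rho_\Lambda A_\Lambda(\tfrac t2)B_\Lambda(-\tfrac t2)\big].$$

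In the last expression, Eq. (14) allows us to restrict the two evolutions to $I_1$ and $I_{-1}$. Both intervals are one cell away from the ends of $\Lambda$, so (P2) replaces $\rho_\Lambda$ by the state of the infinite chain. Equation (13) then restores the full evolution. Since that state is stationary,

$$\big|\mathrm{Tr}[\Psi_0^\dagger A\Psi_0\tilde B]-C(t)\big|\le ce^{-\gamma t}. \tag{15}$$

#### 2. Decomposition into two-cell gates

For $I=[j_0,j_1]$, one has the exact identity

$$e^{-zH_I}=f_{[j_0,j_1]}(z)\cdots f_{[j_0,j_0+1]}(z)\prod_{j\in I}e^{-zH_{\{j\}}}, \tag{16}$$

where $f_{[j_0,j]}$ refers to the bond $h$ between the cells $j-1$ and $j$. As in Ref. [13], we replace $f=f_{[j_0,j]}$ by $\tilde f=f_{[j-1,j]}$. Equation (11) gives

$$\partial_z(f^{-1}\tilde f)=f^{-1}\big[h_{[j_0,j]}(iz)-h_{[j-1,j]}(iz)\big]\tilde f .$$

For $0\le z\le\beta/2$, the bracket is exponentially small in operator norm by (P1). For $z=iu$ with $0\le u\le\tau$, it is negligible by Eq. (14), since the margin is at least $r-1-v\tau\ge\theta v\tau-1$. Integration shows that $f\simeq\tilde f$ for both $z=\beta/2$ and $z=i\tau$.

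Accordingly, for $|n|\le K$ and $j\in I_n$, we define the gates

$$g_{n,j}=f_{[j-1,j]}(i\tau)\,e^{-i\tau H_{\{j\}}}\quad(n\ne0),\qquad g_{0,j}=f_{[j-1,j]}(\beta/2)\,\varrho_j^{1/2}.$$

The factor $f$ is omitted for the first cell of $I_n$.

#### 3. Projection onto energy shells

Let $\Pi_j$ project onto the eigenvectors of $\varrho_j$ with eigenvalues between $e^{-(s+\theta)r}$ and $e^{-(s-\theta)r}$. Its rank is at most $e^{(s+\theta)r}$. For $0<y<1$,

$$\mathrm{Tr}[\varrho_j(1-\Pi_j)]\le e^{-y(s+\theta)r}\,\mathrm{Tr}\varrho_j^{1-y}+e^{y(s-\theta)r}\,\mathrm{Tr}\varrho_j^{1+y}.$$

As $r\to\infty$, the quantity $r^{-1}\ln\mathrm{Tr}\varrho_j^{1\mp y}$ tends to $\phi((1\mp y)\beta)-(1\mp y)\phi(\beta)$. By (P3), this equals $\pm ys+O(y^2)$. For a small fixed $y$, both terms therefore decay exponentially in $r$, so that $\Pi_j\simeq1$. Moreover, $\Pi_j$ is tame, since it commutes with $\omega$.

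Let $\hat g_{n,j}$, $\hat A$, and $\hat B$ be the operators $g_{n,j}$, $A$, and $\tilde B$, multiplied from both sides by the projectors of their cells. Then

$$\|\hat g_{n,j}\|\le1\quad(n\ne0),\qquad\|\hat g_{0,j}\|\le ce^{-(s-\theta)r/2}. \tag{17}$$

Let $\hat T_n$ be the product of the $\hat g_{n,j}$, applied in the order of increasing $j$. The operators to which we apply Theorem 1 are

$$\Psi=\hat T_K\cdots\hat T_0\cdots\hat T_{-K},\qquad\Phi=\hat A\,\Psi\,\hat B. \tag{18}$$

The one-cell factor of $g_{n,j}$ commutes with all projectors and with the earlier gates of its layer. Equation (16) thus gives $\hat T_n\simeq T_n$ for $n\ne0$. It also gives $\hat T_0=\hat E\omega^{1/2}$, with tame operators $\hat E\simeq E$ and $E\omega^{1/2}=\zeta\rho_\Lambda^{1/2}$. Here $\zeta^2=Z_{Nr}/Z_r^N$ lies between two positive constants. It follows that

$$\|\Psi-\zeta\Psi_0\|_2\le ce^{-\gamma t}. \tag{19}$$

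Since $\Pi_j\Psi=\Psi\Pi_j=\Psi$ for all $j$, we have $\mathrm{Tr}[\Psi^\dagger\Phi]=\mathrm{Tr}[\Psi^\dagger A\Psi\tilde B]$. For large $t$, Eqs. (15) and (19) yield

$$\bar C:=\frac{\mathrm{Tr}[\Psi^\dagger\Phi]}{\|\Psi\|_2^2},\qquad|\bar C-C(t)|\le ce^{-\gamma t},\qquad c^{-1}\le\|\Psi\|_2\le c,\qquad\|\Phi\|_2\le c. \tag{20}$$

### E. Sweep along the light front

Let $Q$ be the smallest power of two with $Q\ge e^{(s+\theta)r}$. We identify the range of each $\Pi_j$ with a subspace of $\mathbb C^Q$ and extend the gates by zero. Although the diamond is at least $2K+2$ cells wide, we now show that $\Psi$ and $\Phi$ are $w$-sequential with

$$w=K+3. \tag{21}$$

Count $\hat A$ as the gate $(n,j)=(K+1,a)$ and $\hat B$ as the gate $(-K-1,b)$. Every gate $(n,j)$ has $j\in I_n$ and acts within the cells $\{j-1,j\}$. Assign to it the *stage* $\kappa=n+j$. We apply the gates in the order of increasing stage, and of increasing $n$ within a stage.

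This reordering does not change the product. The order within each layer is preserved. If a gate $(n',j')$ with $n'>n$ now precedes $(n,j)$, then $n'+j'<n+j$. Hence $j\ge j'+2$, and the two gates act on disjoint cells.

Consider a gate of stage $\kappa$. The condition $j\in I_n$ implies $2n\le\kappa-a+K+2$ for $n>0$, and $2|n|\le b+K+1-\kappa$ for $n<0$. Thus $-n_-\le n\le n_+$, where

$$n_+=\Big\lfloor\frac{\kappa-a+K+2}2\Big\rfloor,\qquad n_-=\Big\lfloor\frac{b+K+1-\kappa}2\Big\rfloor,$$

and both numbers are cut off to the range $[0,K+1]$. If both are positive, then $a\ge b$ gives $n_++n_-\le K+1$. Otherwise, the same inequality follows from the cutoff.

Stage $\kappa$ therefore acts within $[\kappa-n_+-1,\,\kappa+n_-]$, which has at most $K+3$ cells. The left end of this interval does not decrease with $\kappa$. We assign the stage to the window of length $w$ that starts there, shifted into $[1,N]$ if necessary. Collecting the stages of each window gives the form (2) for both $\Psi$ and $\Phi$.

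### F. Error and cost

We have $vt/2\le wr\le(1+3\theta)(1+\theta)vt/2+K+3$ and $Nr\le12vt+6K+6$. Hence there is a constant $c_0>0$, depending only on $q$ and $v$, such that

$$\sqrt\Omega\le Q^w\le c\,e^{c_0t/K}\sqrt\Omega,\qquad e^{2\theta rN}\le c\,e^{c_0t/K}.$$

Equations (17) and (20) bound the parameter in Theorem 1 by

$$p\le c\,Q^{N-w}e^{-(s-\theta)rN}\le c\,e^{c_0t/K}\,\Omega^{-1/2}\le c\,e^{c_0t/K}\epsilon .$$

Let $D$ be the smallest power of two with $D\ge e^{2c_0t/K}/\epsilon$. Since $m\le N$ is bounded, $D\ge2m$ holds for large $t$, and

$$\frac mD\Big(\frac mD+p\Big)\le c\,\epsilon^2e^{-c_0t/K}.$$

We apply Theorem 1 to the pairs $(\Psi,\Phi)$ and $(\Psi,\Psi)$. By Chebyshev's inequality and Eq. (20), the ratio $\langle\psi|\varphi\rangle/\langle\psi|\psi\rangle$ differs from $\bar C$ by more than $\epsilon$ with probability at most $ce^{-c_0t/K}$.

All gates are obtained by diagonalizing one or two cells, which costs $q^{O(r)}=e^{O(t/K)}$ operations. Their number is bounded, and each is applied to a state in $O(Q^{w+2}D)$ operations. Each $W_k$ needs $O(Q^wD\log^2QD)$ operations. Up to a polynomial in $t$, the total cost is thus $e^{O(t/K)}\sqrt\Omega/\epsilon$, where the constant in the exponent depends only on $q$ and $v$. Choosing first $K$ large, then $\gamma$ small, and finally $t_0$ large proves Theorem 3. ∎

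For transport, one needs the current autocorrelation per site, which is a sum of connected correlations over all distances. The $O(t)$ terms with distance at most $2vt$ are covered by Theorem 3. The sum of the others is exponentially small by Eq. (13) and exponential clustering [22,23]. The current autocorrelation is therefore obtained at the same rate.

## IV. CONCLUSION

We have shown that a typical state need not live in the Hilbert space of the system that it imitates. A sweep along the light front halves the number of stored sites. Energy shells reduce the dimension per site from $q$ to $e^s$, because an evolution inside an interval changes the Gibbs state only by a bounded factor, however long it lasts. A randomly scrambled bath then lowers the statistical error in inverse proportion to its dimension. Asymptotically, the time that can be reached with guaranteed accuracy and given resources grows by the factor $2\ln q/s$. This factor equals two at infinite temperature and increases upon cooling.

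Theorem 2 has explicit constants and applies at any size. Theorem 3 is asymptotic, and its constants deteriorate for small $\eta$ and at low temperatures. In particular, choosing $\epsilon$ below $e^{-\gamma t}$ improves only the statistical part of the error. Our comparison also concerns guarantees. In diffusive systems, ordinary DQT can remain accurate in practice beyond $t=L/v$, and we have not tested the present method numerically.

It remains open whether the rate $sv_B/2$ is optimal. Another natural question concerns global quenches. Theorem 1 still applies there, but the initial state is no longer stationary, so the projection onto energy shells would need a different justification.

## References

[1] B. Bertini *et al.*, Rev. Mod. Phys. **93**, 025003 (2021).

[2] A. Hams and H. De Raedt, Phys. Rev. E **62**, 4365 (2000); C. Bartsch and J. Gemmer, Phys. Rev. Lett. **102**, 110403 (2009); S. Sugiura and A. Shimizu, Phys. Rev. Lett. **111**, 010401 (2013).

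[3] T. A. Elsayed and B. V. Fine, Phys. Rev. Lett. **110**, 070404 (2013); R. Steinigeweg, J. Gemmer, and W. Brenig, Phys. Rev. Lett. **112**, 120601 (2014).

[4] T. Heitmann, J. Richter, D. Schubert, and R. Steinigeweg, *Selected applications of typicality to real-time dynamics of quantum many-body systems*, arXiv:2001.05289.

[5] T. Barthel, U. Schollwöck, and S. Sachdev, arXiv:1212.3570; T. Barthel, arXiv:1301.2246.

[6] M. Frías-Pérez and M. C. Bañuls, arXiv:2201.08402.

[7] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[8] Á. M. Alhambra and J. I. Cirac, PRX Quantum **2**, 040331 (2021).

[9] H. Mackay, D. Kim, T. V. Vu, and T. Kuwahara, arXiv:2609.27497.

[10] M. B. Hastings, Phys. Rev. B **77**, 144302 (2008), arXiv:0801.2161.

[11] M. Foss-Feig *et al.*, Phys. Rev. Research **3**, 033002 (2021); M. DeCross, E. Chertkov, M. Kohagen, and M. Foss-Feig, Phys. Rev. X **13**, 041057 (2023).

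[12] B. Xiao, B. Kloss, and E. M. Stoudenmire, arXiv:2512.05185.

[13] J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, SIAM J. Comput. **52**, FOCS18-250, arXiv:1801.03922.

[14] B. Schumacher, Phys. Rev. A **51**, 2738 (1995).

[15] S. Garnerone, T. R. de Oliveira, and P. Zanardi, Phys. Rev. A **81**, 032336 (2010); A. Iwaki and C. Hotta, arXiv:2403.10018.

[16] P. Cazeaux, M.-S. Dupuy, and R. Figueroa Justiniano, arXiv:2603.11009; C. Camaño, E. N. Epperly, R. A. Meyer, and J. A. Tropp, arXiv:2606.15350; Z. Bujanović, D. Kressner, and H. Olić, arXiv:2606.15679.

[17] M. Mezei and D. Stanford, J. High Energy Phys. 05 (2017) 065.

[18] C. Dankert, R. Cleve, J. Emerson, and E. Livine, Phys. Rev. A **80**, 012304 (2009); S. Bravyi and D. Maslov, IEEE Trans. Inf. Theory **67**, 4546 (2021).

[19] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

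[21] D. A. Roberts and B. Swingle, Phys. Rev. Lett. **117**, 091602 (2016); V. Khemani, D. A. Huse, and A. Nahum, Phys. Rev. B **98**, 144304 (2018).

[22] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[23] A. Bluhm, Á. Capel, and A. Pérez-Hernández, Quantum **6**, 650 (2022), arXiv:2104.04419.
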